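\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\dd{\,\mathrm{d}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\bA{\mathbf{A}}
\newcommand\bS{\mathbf{S}}
\newcommand\bT{\mathbf{T}}
\newcommand\bx{\mathbf{x}}
\newcommand\KL{\operatorname{KL}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\begin{document}
\title{Graphs of given chromatic number and large girth\\ are asymptotically common}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr and Rosta conjectured that the random edge-coloring minimizes the number of monochromatic copies of every graph. The conjecture is false, and the known non-bipartite graphs that satisfy it are very special. Kr\'al', Volec and Wei found such graphs with every chromatic number by attaching a huge complete bipartite graph to a graph of large girth.

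We show that, in the exponent, graphs of large girth satisfy the conjecture by themselves. For fixed $k$ and $\ell$, every $\Delta$-regular $\ell$-colorable graph $H$ of girth at least $2\ell-1$ has $k$-color Ramsey multiplicity constant $k^{-(1+o(1))e(H)}$ as $\Delta\to\infty$. This extends to all chromatic numbers an estimate that Conlon, Fox and Sudakov proved for bipartite graphs. The best previous lower bound, due to Dragani\'c and Sudakov, was $k^{-16k\cdot e(H)}$. We obtain the same exponent, with no assumption on girth, for graphs of large average degree that are homomorphic to a fixed cover graph.
\end{abstract}

\section{Introduction}

Ramsey multiplicity is the counting version of Ramsey's Theorem. Given a graph $H$, consider the least possible proportion of copies of $H$ that are monochromatic in a $k$-edge-coloring of $K_N$. Its limit as $N\to\infty$ is the \emph{Ramsey multiplicity constant} $c_k(H)$. The random coloring shows that $c_k(H)\le k^{1-e(H)}$. The graph $H$ is \emph{$k$-common} if equality holds, and \emph{common} if it is $2$-common.

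Goodman~\cite{Goo} showed that the triangle is common. Erd\H os~\cite{Erd} conjectured the same for all complete graphs, and Burr and Rosta~\cite{BR} for all graphs. Counterexamples were found by Sidorenko~\cite{Sid} and Thomason~\cite{Tho}. In fact, no graph containing $K_4$ is common~\cite{JST}, and the random coloring can be far from optimal even in the exponent~\cite{Fox}. Sidorenko's Conjecture, which would have made all bipartite graphs common, has recently been disproved as well~\cite{OAI}.

Positive results beyond chromatic number three were slow to appear. After the first $4$-chromatic example~\cite{HHKNR}, Kr\'al', Volec and Wei~\cite{KVW} proved that every graph of girth at least $50$ is an induced subgraph of a connected $k$-common graph, so such graphs have all chromatic numbers; see also~\cite{KL}. In their construction almost all edges belong to a complete bipartite graph, which compensates for any loss caused by the graph of large girth. This leaves open how the graph of large girth itself behaves.

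It is natural to ask when the random coloring is optimal \emph{in the exponent}, i.e., when $c_k(H)=k^{-(1+o(1))e(H)}$. The approximate version of Sidorenko's Conjecture proven by Conlon, Fox and Sudakov~\cite{CFS} gives $c_k(H)\ge k^{-e(H)-v(H)}$ for every bipartite $H$. This settles the case of bipartite graphs with large average degree. For general $n$-vertex graphs with maximum degree $\Delta$, Dragani\'c and Sudakov~\cite{DS}, improving on Fox and Sudakov~\cite{FS}, recently proved that $c_k(H)\ge k^{-8k\Delta n}$. For regular graphs, this exponent is $16k$ times the one given by the random coloring. We obtain the sharp exponent for every fixed chromatic number when short cycles are rare.

\begin{theorem}\label{thm:main}
For all integers $k,\ell\ge2$ and every $\eps>0$, there exists $\delta>0$ such that the following holds for every integer $\Delta\ge1/\delta$. If $H$ is an $\ell$-colorable $n$-vertex graph with maximum degree at most $\Delta$, and at most $\delta n$ of its vertices lie on cycles of length at most $2\ell-2$, then
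\[c_k(H)\ge k^{-e(H)-\eps\Delta n}.\]
\end{theorem}

\begin{corollary}\label{cor}
Fix $k,\ell\ge2$. Every $\Delta$-regular $\ell$-colorable graph $H$ of girth at least $2\ell-1$ satisfies $c_k(H)=k^{-(1+o(1))e(H)}$ as $\Delta\to\infty$.
\end{corollary}

The girth condition is void for $\ell=2$, and asks for girth five when $\ell=3$. The degree has to be large, since the Tur\'an coloring gives $c_2(H)\le(\ell-1)^{1-n}$ for every connected $\ell$-chromatic $H$. The same asymptotics holds with high probability for the random balanced $\ell$-partite graph with edge probability $p$, where $\log n\ll pn\ll n^{1/(2\ell-2)}$, as this graph is almost regular and has $o(n)$ short cycles.

Our second result allows dense graphs. A \emph{cover graph} is the undirected Hasse diagram of a finite poset. Any graph whose girth exceeds its chromatic number is a cover graph (orient the edges along an optimal coloring). So cover graphs include all triangle-free $3$-colorable graphs, and they have unbounded chromatic number.

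\begin{theorem}\label{thm:cover}
For every cover graph $T$, every $k\ge2$ and every $\eps>0$, there exists $C$ such that every graph $H$ with a homomorphism to $T$ satisfies
\[c_k(H)\ge C^{-v(H)}k^{-(1+\eps)e(H)}.\]
\end{theorem}

Both theorems concern the exponent only: they do not show that any new graph is exactly common. Also, Theorem~\ref{thm:main} does not reach graphs whose chromatic number grows quickly with $\Delta$, such as random regular graphs.

\subsection{Proof motivation}

It is easy to find $\ell$ large sets that are pairwise regular with density at least $1/k$ in one color. We would like to embed the color classes of $H$ one after another, placing each vertex at random in the common neighborhood of its embedded neighbors. This works if the regularity parameter is exponentially small in $\Delta$, but the sets that the Regularity Lemma then provides are far too small.

The difficulty is real. Color a pair of non-zero vectors in $\mathbb F_2^h$ by their inner product, where $1\ll h\ll\Delta$. This coloring is quasirandom, yet $\Delta$ random vectors have no common neighbor in either color. However, it has another source of copies of $H$: sending a whole color class to one vector costs only $2^{-h}$ per vertex and makes most edges at that class free. We show that this is a general dichotomy. Once no profitable restriction of this kind is available, common neighborhoods behave as they should.

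\subsection{Proof overview}

In Section~\ref{sec:sets}, we maximize a potential that balances edge densities against the sizes of the target sets. The maximization has two stages. The first is approximate and runs over regular tuples of sets only. The second is exact, local, and uses a linearized potential. The outcome is a bound on codegree moments of order slightly above the degrees in $H$, with an error independent of $\Delta$. In Section~\ref{sec:nbhd}, a martingale argument turns these upper bounds into a lower bound on typical common neighborhoods. Section~\ref{sec:main} uses this to embed almost all of $H$; short cycles matter only because the embedded neighbors of a vertex must be independent. The remaining vertices are embedded in sets reserved in advance. Theorem~\ref{thm:cover} has a separate entropy proof, given in Section~\ref{sec:cover}.

Several ingredients have precedents. Density increments control high moments in the work of Kelley and Meka~\cite{KM}, and maximizers of a first moment control second moments in that of Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}. The reserved sets come from the nested dependent random choice of~\cite{FS}, in a negative moment form similar to Lee's~\cite{Lee}. Section~\ref{sec:cover} combines the entropy method of Szegedy~\cite{Sze} with the idea, central to~\cite{DS}, of keeping embedded vertices adjacent to a fixed auxiliary configuration. A related bound for blow-ups of triangle-free graphs, with an unspecified constant in the exponent, is due to Gir\~ao, Hunter and Wigderson~\cite{GHW}.

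\section{Preliminaries}

Logarithms are natural. Sections~\ref{sec:sets}--\ref{sec:main} deal with a sequence of instances in which $\Delta\to\infty$, and we suppress the index. Implicit constants may depend on the parameters that are declared fixed, but not on the index. An estimate proven for every sequence of choices holds uniformly over those choices, and we use this without further comment.

\subsection{Graphons}

A \emph{coloring} is a $k$-tuple of symmetric step functions $W_1,\dots,W_k\colon[0,1]^2\to\{0,1\}$ with sum $1$. The constant $c_k(H)$ is the infimum of $\sum_it(H,W_i)$ over all colorings, where $t(H,W)$ is the measure of the set of homomorphisms from $H$ to $W$; see~\cite{Lov}. We write $\mu$ for the Lebesgue measure.

When a color $W$ is fixed, $d(S,T)$ is the average of $W$ over $S\times T$, $d(y,T)$ is the average of $W(y,\cdot)$ over $T$, and $N(\bx)$ is the common neighborhood of a tuple $\bx$. Let $\varphi\le L$ be a probability density with respect to the uniform measure on a set $T$. Then some subset of $T$ of relative measure $1/L$ has the same distribution on the steps of $W$ as $\varphi$. We say that this subset \emph{represents} $\varphi$.

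We count using the following consequence of Jensen's inequality. If a random point $x$ lies in a set $E$ and has density $g$ with respect to a measure $\lambda$, then
\begin{equation}\label{eq:count}
\log\lambda(E)\ge-\EE\log g(x).
\end{equation}

\subsection{Regularity}

A pair $(S,T)$ is \emph{$\delta$-regular} if $|d(S',T')-d(S,T)|\,\mu(S')\mu(T')\le\delta\mu(S)\mu(T)$ for all $S'\subseteq S$ and $T'\subseteq T$. In that case, subsets of relative measure at least $a$ form a $2\delta a^{-2}$-regular pair with density within $\delta a^{-2}$ of $d(S,T)$. We use Szemer\'edi's Regularity Lemma~\cite{Szem} and its standard combination with the theorems of Tur\'an and Ramsey, as in~\cite{CRST}.

\begin{lemma}\label{lm:reg}
For all $k$, $m$ and $\delta>0$, there exists $N_0$ such that the following holds for every coloring.
\begin{enumerate}
\item[(a)] Any $m$ sets can each be split into $N\le N_0$ parts of equal measure such that, for any two of the sets, all but $\delta N^2$ pairs of parts are $\delta$-regular in every color.
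\item[(b)] Every set has $m$ subsets of relative measure at least $1/N_0$ that are pairwise $\delta$-regular with density at least $1/k$, all in the same color.
\end{enumerate}
\end{lemma}

A tuple of sets (that is, a sequence of tuples) is \emph{regular} if all its pairs are $o(1)$-regular. A \emph{fine partition} is one given by Lemma~\ref{lm:reg}(a) with $\delta\to0$ sufficiently slowly. In particular, $N=e^{o(\Delta)}$, and $o(1)$ errors established earlier remain $o(1)$ when multiplied by $N^2$.

\subsection{The exponential norm}

For a function $g$ on a probability space, let $\|g\|_*=\inf\{\lambda>0:\EE e^{|g|/\lambda}\le2\}$. This is a norm, and the following facts are standard. We have $\|g\|_r=O(\|g\|_*)$ for fixed $r$. Passing to a measure of bounded density increases $\|g\|_*$ by at most a bounded factor. The average of $|g|$ over a set of measure $e^{-u}$ is at most $(u+1)\|g\|_*$. Conversely, on a non-atomic space, if the averages of $g$ and $-g$ over every set of measure $e^{-u}$ are at most $(u+1)\lambda$ for all $u\ge0$, then $\|g\|_*=O(\lambda)$.

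\section{Choosing the target sets}\label{sec:sets}

Fix $m\ge2$, $\kappa>0$ and $0<\eps\le1/8$. Consider a color $W$ and weights $\omega_j,a_{ij}\in[\kappa,2]$ for $j\in[m]$ and $i<j$, all of which may vary along the sequence. Put $b_{ij}=b_{ji}=\omega_ja_{ij}$ for $i<j$. The \emph{cost} of $S\subseteq T$ is $s(S|T)=\Delta^{-1}\log(\mu(T)/\mu(S))$, and $s(S)=s(S|[0,1])$. The potential of a tuple $\bS=(S_1,\dots,S_m)$ is
\[\Phi(\bS)=\sum_{i<j}b_{ij}\log d(S_i,S_j)-(1-2\eps)\sum_j\omega_js(S_j).\]

\begin{theorem}\label{thm:sets}
Let $\bA$ be a regular tuple of subsets of a set $A$ with $\Phi(\bA)=O(1)$. Along a subsequence, there are sets $R_1,\dots,R_m\subseteq A$, constants $p_{ij}=p_{ji}\in(0,1]$, and functions $K_{ij}\ge0$ on $R_i\times R_j$ for $i\ne j$, with $K_{ji}(y,x)=K_{ij}(x,y)$, that satisfy the following. Here $\nu_j$ is the uniform probability measure on $R_j$ and $(K_{ij}\psi)(y)=\int K_{ij}(x,y)\psi(x)\dd\nu_i(x)$.
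\begin{enumerate}
\item[(a)] $\sum_{i<j}b_{ij}\log p_{ij}-(1-2\eps)\sum_j\omega_js(R_j)\ge\Phi(\bA)-o(1)$.
\item[(b)] $K_{ij}=(1+o(1))W/p_{ij}$ uniformly on $R_i\times R_j$.
\item[(c)] If $|\psi|\le1$, then $\|K_{ij}\psi-\int\psi\dd\nu_i\|_*=O(1/\Delta)$ with respect to $\nu_j$.
\item[(d)] For every fixed $L$, every $j$ and all probability densities $\varphi_i\le L$ on $(R_i,\nu_i)$, $i<j$,
\[\int\prod_{i<j}\max\{1,K_{ij}\varphi_i\}^{(1+\eps/4)a_{ij}\Delta}\dd\nu_j=O(1).\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi^*$ be the supremum of $\limsup\Phi(\bS)$ over all subsequences and all regular tuples of subsets of $A$. By a diagonal argument, we can pass to a subsequence along which some regular tuple $\bS$ satisfies $\Phi(\bS)\to\Phi^*$ and each $d(S_i,S_j)$ converges to a limit $p_{ij}$. Every regular tuple of subsets of $A$ then has potential at most $\Phi^*+o(1)$. All terms of $\Phi$ are non-positive, so $p_{ij}>0$. Call a regular tuple in $A$ \emph{optimal} if its potential tends to $\Phi^*$ and its densities tend to the $p_{ij}$.

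\begin{claim}\label{cl:star}
Let $\bS$ be any optimal tuple and $Q\subseteq S_j$. For $i\ne j$, let $B_i\subseteq S_i$ have relative measure bounded away from zero, and let $z_i\ge1$. If $d(y,B_i)\ge z_ip_{ij}-o(1)$ for all $y\in Q$ and $i\ne j$, then
\[\sum_{i\ne j}b_{ij}\log z_i\le(1-2\eps)\omega_js(Q|S_j)+o(1).\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:star}]
Take a fine partition of $Q$ and the sets $B_i$. Some part $Q'$ of $Q$ forms a regular pair with all but an $o(1)$ fraction of the parts of each $B_i$. Since $d(Q',B_i)\ge z_ip_{ij}-o(1)$, one of these parts $B_i'$ satisfies $d(Q',B_i')\ge z_ip_{ij}-o(1)$. The pairs $(B_i',B_{i'}')$ inherit regularity and density $p_{ii'}+o(1)$ from $\bS$. So $Q'$ and the sets $B_i'$ form a regular tuple. The claim follows as its potential is at most $\Phi(\bS)+o(1)$.
\end{proof}

Fix an optimal tuple $\bS$. By regularity, there are $S_j^\circ\subseteq S_j$ of relative measure $1-o(1)$ such that $d(y,S_i)=p_{ij}+o(1)$ for all $y\in S_j^\circ$ and $i\ne j$.

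\begin{claim}\label{cl:upper}
There is a constant $\sigma_0>0$ such that if $T_i\subseteq S_i^\circ$ and $T_j\subseteq S_j^\circ$ have costs at most $\sigma\le\sigma_0$ in $S_i$ and $S_j$, then $d(T_i,T_j)\le p_{ij}+O(\sigma)+o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:upper}]
First let $Q\subseteq S_j^\circ$ have cost at most $\sigma+o(1)$, and let $B\subseteq S_l$, $l\ne j$, have relative measure bounded away from zero. At least a $1/\Delta$ fraction of the points $y\in Q$ satisfy $d(y,B)\ge d(Q,B)-1/\Delta$. Apply Claim~\ref{cl:star} to these points, with $B_l=B$, and with $B_h=S_h$ and $z_h=1$ for the other indices $h$. This gives
\begin{equation}\label{eq:oneside}
d(Q,B)\le p_{jl}+O(\sigma)+o(1).
\end{equation}
By uniformity, \eqref{eq:oneside} remains true if the relative measure of $B$ tends to zero sufficiently slowly.

Now take a fine partition of $T_i$, $T_j$ and the sets $S_l$, $l\ne i,j$. By averaging, there are parts $T_i'$ and $T_j'$ that form a regular pair of density at least $d(T_i,T_j)-o(1)$ and that are regular with all but an $o(1)$ fraction of the parts of each $S_l$. Over the parts $B$ of $S_l$, the density $d(T_j',B)$ has average $p_{jl}+o(1)$ and is bounded by \eqref{eq:oneside}. By Markov's inequality, it is at least $p_{jl}-O(\sigma)-o(1)$ for at least two thirds of the parts. The same holds for $T_i'$. Hence each $S_l$ has a part that is regular with both $T_i'$ and $T_j'$ and satisfies both lower bounds. These parts together with $T_i'$ and $T_j'$ form a regular tuple. Comparing its potential with $\Phi(\bS)$ gives $b_{ij}\log(d(T_i',T_j')/p_{ij})\le O(\sigma)+o(1)$ if $\sigma_0$ is small.
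\end{proof}

For a tuple $\bT$ with $T_j\subseteq S_j^\circ$, which need not be regular, define
\[\Lambda(\bT)=\sum_{i<j}b_{ij}\left(\frac{d(T_i,T_j)}{p_{ij}}-1\right)\qquad\text{and}\qquad\tau(\bT)=\sum_j\omega_js(T_j|S_j).\]

\begin{claim}\label{cl:linear}
There is a constant $\beta>0$ such that $\Lambda(\bT)\le(1-3\eps/2)\tau(\bT)+o(1)$ whenever $\tau(\bT)\le\beta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:linear}]
Write $\tau=\tau(\bT)$; we may assume that $\Lambda(\bT)>0$. Take a fine partition of $\bT$ and pick a random part of each set. The resulting tuple has expected $\Lambda$-value $\Lambda(\bT)$, and it contains an irregular pair with probability $o(1)$. So some such tuple $\bT'$ is regular and has $\Lambda(\bT')\ge\Lambda(\bT)-o(1)$.

Put $x_{ij}=d(T_i',T_j')/p_{ij}-1$. Claim~\ref{cl:upper} gives $x_{ij}\le O(\tau)+o(1)$. Since $\sum b_{ij}x_{ij}\ge-o(1)$, it follows that $|x_{ij}|\le O(\tau)+o(1)$. For small $\beta$ we therefore have $\log(1+x_{ij})\ge x_{ij}-x_{ij}^2$. The inequality $\Phi(\bT')\le\Phi(\bS)+o(1)$ now yields $\Lambda(\bT')\le(1-2\eps)\tau+O(\tau^2)+o(1)$, which suffices if $\beta$ is small.
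\end{proof}

From now on, let $\bT$ maximize $\Lambda(\bT)-(1-\eps)\tau(\bT)$ subject to $T_j\subseteq S_j^\circ$ and $\tau(\bT)\le\beta$. The maximum exists because $W$ is a step function. The tuple $(S_1^\circ,\dots,S_m^\circ)$ shows that it is at least $-o(1)$, so Claim~\ref{cl:linear} gives $\tau(\bT)=o(1)$ and $\Lambda(\bT)\ge-o(1)$. By Claim~\ref{cl:upper}, subsets of $T_i$ and $T_j$ with relative measure bounded away from zero have density at most $p_{ij}+o(1)$. Together with $\Lambda(\bT)\ge-o(1)$, this forces $d(T_i,T_j)=p_{ij}+o(1)$, and then it forces $\bT$ to be regular. Thus $\bT$ is optimal.

We next use that $\bT$ is an \emph{exact} maximizer. For $(x,y)\in T_i\times T_j$, let
\[\overline W_{ij}(x,y)=d(x,T_j)+d(y,T_i)-d(T_i,T_j)\qquad\text{and}\qquad U_{ij}=W-\overline W_{ij}.\]
All rows and columns of $U_{ij}$ have mean zero, and $|U_{ij}|\le2$. We write $U_{ij}(B,Q)$ for its average over $B\times Q$, and $U_{ij}\psi(y)$ for the average of $U_{ij}(x,y)\psi(x)$ over $x\in T_i$. Let $c=\beta/(4m)$.

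\begin{claim}\label{cl:exact}
If $T_j'\subseteq T_j$ and $s(T_j'|T_j)\le c$ for all $j$, then
\begin{equation}\label{eq:exact}
\sum_{i<j}\frac{b_{ij}}{p_{ij}}U_{ij}(T_i',T_j')\le(1-\eps)\sum_j\omega_js(T_j'|T_j)+\frac{2m}{\Delta}.
\end{equation}
Moreover, $\|U_{ij}\psi\|_*=O(1/\Delta)$ on $T_j$ whenever $i\ne j$ and $|\psi|\le1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:exact}]
For $y\in T_j$, let $g_j(y)=\sum_{i\ne j}b_{ij}p_{ij}^{-1}(d(y,T_i)-d(T_i,T_j))$; this function has mean zero. The difference $\Lambda(\bT')-\Lambda(\bT)$ equals the left side of \eqref{eq:exact} plus the sum of the averages of $g_j$ over $T_j'$. Suppose we only delete from $T_j$ a set of small relative measure $a$ on which $g_j=-\gamma<0$. Then $\Lambda$ increases by $\gamma a/(1-a)$ and $\tau$ by at most $2a/((1-a)\Delta)$. So maximality gives $g_j\ge-2/\Delta$ almost everywhere. As $\tau(\bT')\le\beta$, maximality now gives \eqref{eq:exact}.

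For the second assertion, note that $U_{ij}\psi=U_{ij}(2+\psi)$ and that $2+\psi$ is proportional to a probability density bounded by $3$. Apply \eqref{eq:exact} with $T_i'$ representing this density, with $T_j'=Q$ of relative measure $e^{-u}$, and with the other sets unchanged. It shows that the average of $U_{ij}\psi$ over $Q$ is $O((u+1)/\Delta)$ if $u\le c\Delta$. For larger $u$, this bound is trivial. The same applies to $-\psi$.
\end{proof}

Choose $R_j\subseteq T_j$ of relative measure $1-o(1)$ such that $d(y,T_i)=p_{ij}+o(1)$ for all $y\in R_j$ and $i\ne j$, and set
\[K_{ij}=W/\overline W_{ij}=1+U_{ij}/\overline W_{ij}\quad\text{on }R_i\times R_j.\]
Here $\overline W_{ij}(x,y)=p_{ij}(1+\alpha(x)+\alpha'(y))$ with $|\alpha|,|\alpha'|\le\gamma=o(1)$. This gives (b), and (a) holds because $\bT$ is optimal.

For bounded $\psi$ on $R_i$, let $\tilde\psi$ be $\psi\cdot\mu(T_i)/\mu(R_i)$ extended by zero to $T_i$. Expand $1/\overline W_{ij}$ as a geometric series in $\alpha(x)+\alpha'(y)$ and use the binomial theorem. By Claim~\ref{cl:exact}, the $t$-th term of the resulting series for $K_{ij}\psi-\int\psi\dd\nu_i$ has norm $O((2\gamma)^t/\Delta)$. Hence
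\begin{equation}\label{eq:series}
K_{ij}\psi-\int\psi\dd\nu_i=p_{ij}^{-1}U_{ij}\tilde\psi+\zeta,\qquad\text{where }\|\zeta\|_*=o(1/\Delta),
\end{equation}
and (c) follows.

It remains to prove (d). Let $\xi_i=K_{ij}\varphi_i$ and $G=\sum_{i<j}a_{ij}\log\max\{1,\xi_i\}$, and let $B_i\subseteq T_i$ represent $\tilde\varphi_i$. Consider a set $Q\subseteq R_j$ with $\nu_j(Q)=e^{-u}$ on which $I=\{i:\xi_i(y)>1\}$ does not depend on $y$. We show that
\begin{equation}\label{eq:tail}
\Delta\inf_QG\le(1-\eps/2)u+O(1).
\end{equation}

Suppose that $u\le c\Delta/2$. Apply \eqref{eq:exact} with $T_j'=Q$, with $T_i'=B_i$ for $i\in I$, and with the other sets unchanged. The terms $U_{ii'}(B_i,B_{i'})$ are $O(1/\Delta)$ by Claim~\ref{cl:exact}. Dividing by $\omega_j$, we get
\[\sum_{i\in I}a_{ij}p_{ij}^{-1}U_{ij}(B_i,Q)\le\big((1-\eps)u+O(1)\big)/\Delta.\]
On $Q$ we have $G\le\sum_{i\in I}a_{ij}(\xi_i-1)$. By \eqref{eq:series}, the average of $\Delta G$ over $Q$ is at most $(1-\eps+o(1))u+O(1)$, and \eqref{eq:tail} follows.

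Suppose that $u>c\Delta/2$. Pass to a subset of $Q$ of relative measure $\Delta^{-O(1)}$ on which each $\xi_i$ varies by at most $1/\Delta$. By (b), $d(y,B_i)=p_{ij}\xi_i(y)+o(1)$. Apply Claim~\ref{cl:star} to the optimal tuple $\bT$ and this subset. For $i\in I$, use $B_i$ and let $z_i$ be the infimum of $\xi_i$ on the subset; for the other indices, use $T_i$ and $z_i=1$. We obtain $\Delta\inf_QG\le(1-2\eps)u+o(\Delta)$, and \eqref{eq:tail} follows again.

There are at most $2^m$ sets $I$, so $\nu_j\big(\Delta G>(1-\eps/2)u+O(1)\big)\le2^me^{-u}$ for all $u\ge0$. This implies (d), because $(1+\eps/4)(1-\eps/2)<1$.
\end{proof}

\section{Common neighborhoods}\label{sec:nbhd}

We keep the notation and the conclusions of Theorem~\ref{thm:sets}. The next lemma describes how one vertex of $H$ is embedded.

\begin{lemma}\label{lm:step}
For all fixed $L\ge1$ and $\eta>0$, there is a constant $L'$ such that the following holds when $\Delta$ is large. Let $j\in[m]$, and let $x_1,\dots,x_d$, where $d\le\Delta$, be independent random points. Suppose that $x_h$ has density at most $L$ with respect to $\nu_{i(h)}$, where $i(h)<j$, and that each $i$ occurs as $i(h)$ at most $a_{ij}\Delta$ times. Then there are an event, called \emph{success} and determined by $\bx=(x_1,\dots,x_d)$, and a rule for sampling $y\in R_j$ given $\bx$ such that
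\begin{enumerate}
\item[(i)] success has probability at least $1-\eta$;
\item[(ii)] the unconditional law of $y$ has density at most $L'$ with respect to $\nu_j$; and
\item[(iii)] given any successful $\bx$, the point $y$ lies in $N(\bx)$ and has density at most $e^{o(\Delta)}\prod_hp_{i(h)j}^{-1}$ with respect to $\nu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_h(y)=\EE K_{i(h)j}(x_h,y)$. By (c), $\|\xi_h-1\|_*=O(1/\Delta)$. Hence there is a set $Y$ with $\nu_j(Y)\ge1/2$ on which $\sum_h|\xi_h-1|=O(1)$ and $|\xi_h-1|\le1/2$ for all $h$. In particular, $\prod_h\max\{1,1/\xi_h\}=O(1)$ on $Y$. Let $\pi$ be the uniform probability measure on $Y$, and define for $y\in Y$
\[J_h(x,y)=\frac{K_{i(h)j}(x,y)}{\xi_h(y)},\qquad V_h=J_h-1,\qquad f_t=\int\prod_{h\le t}J_h(x_h,y)\dd\pi(y).\]
The functions $J_h$ are uniformly bounded and $\EE J_h(x_h,y)=1$. So $(f_t)$ is a martingale with $f_0=1$.

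Success is the event $f_d\ge\theta$, where $\theta\in(0,1)$ is a small constant. On success, sample $y$ with density $\prod_hJ_h(x_h,y)/f_d$ with respect to $\pi$. Otherwise, sample it from $\nu_j$. Then (iii) follows from (b), and (ii) holds with $L'=1+2/\theta$ by independence. We prove (i) in three steps.

\begin{claim}\label{cl:replica}
Let $c_h(y_1,\dots,y_r)=\EE\prod_{l\le r}J_h(x_h,y_l)$ and $M_r=\prod_h\max\{1,c_h\}$. For $r\le4$, we have $\|M_r\|_{1+\eps/4}=O(1)$ with respect to $\pi^r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:replica}]
We have $M_1=1$ and proceed by induction. Fix $y_1,\dots,y_{r-1}$, and multiply the density of $x_h$ by $\prod_{l<r}J_h(\cdot,y_l)/\max\{1,c_h(y_1,\dots,y_{r-1})\}$. The result is bounded and has integral at most one, so it is dominated by a bounded probability density $\varphi_h$. Let $g_h=\max\{1,K_{i(h)j}\varphi_h\}$. Then
\[M_r(y_1,\dots,y_r)\le O(1)\cdot M_{r-1}(y_1,\dots,y_{r-1})\prod_hg_h(y_r).\]
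For each value $i$ that occurs, choose $h_i$ uniformly among the indices with $i(h)=i$. The inequality of arithmetic and geometric means bounds $\prod_hg_h^{1+\eps/4}$ by the average of $\prod_ig_{h_i}^{(1+\eps/4)a_{ij}\Delta}$ over these choices. By (d), its integral is $O(1)$.
\end{proof}

Let $r'$ be the exponent conjugate to $1+\eps/4$, and define
\[q_h(y_1,y_2)=\EE\,V_h(x_h,y_1)V_h(x_h,y_2),\qquad u_h(y_1,\dots,y_4)=\EE\prod_{l\le4}V_h(x_h,y_l).\]

\begin{claim}\label{cl:small}
We have $\|q_h\|_*=O(1/\Delta)$ with respect to $\pi^2$, and $\|u_h\|_{r'}=o(1/\Delta)$ with respect to $\pi^4$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:small}]
Write $V_h=\big((K_{i(h)j}-1)-(\xi_h-1)\big)/\xi_h$. By (c), integrating $V_h$ against a bounded function of either variable gives a function of the other variable with $\|\cdot\|_*=O(1/\Delta)$. Here the variables are distributed as $x_h$ and according to $\pi$. Fixing all but one of the $y_l$, we see that $\|q_h\|_*$ and $\|u_h\|_*$ are $O(1/\Delta)$. Also, if $x_h'$ is an independent copy of $x_h$, then
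\[\|u_h\|_2^2=\EE\left(\int V_h(x_h,y)V_h(x_h',y)\dd\pi(y)\right)^4=O(\Delta^{-4}).\]
Interpolate between $\|u_h\|_2=O(\Delta^{-2})$ and $\|u_h\|_{2r'}=O(\Delta^{-1})$.
\end{proof}

We now follow the martingale. When $f_{t-1}>0$, let $\pi_t$ be the probability measure with density $\prod_{h<t}J_h(x_h,\cdot)/f_{t-1}$ with respect to $\pi$, and let
\[Z_t=f_t/f_{t-1}-1=\int V_t(x_t,y)\dd\pi_t(y).\]
Write $\EE_t$ for the expectation given $x_1,\dots,x_{t-1}$. Then $\EE_tZ_t=0$, $\EE_tZ_t^2=\int q_t\dd\pi_t^2$ and $\EE_tZ_t^4=\int u_t\dd\pi_t^4$. For $r\le4$ and any function $F\ge0$ on $Y^r$, independence, H\"older's inequality and Claim~\ref{cl:replica} give
\begin{equation}\label{eq:holder}
\EE\left[f_{t-1}^r\int F\dd\pi_t^r\right]=\int F\prod_{h<t}c_h\dd\pi^r=O(\|F\|_{r'}).
\end{equation}
By Claim~\ref{cl:small}, for a small constant $c'>0$ the variable $X_t=f_{t-1}^2\int e^{c'\Delta|q_t|}\dd\pi_t^2$ satisfies $\EE X_t=O(1)$. Let $\phi(f)=\log(1+1/f)$. By Jensen's inequality,
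\begin{equation}\label{eq:var}
\EE_tZ_t^2\le\frac{\log(X_t/f_{t-1}^2)}{c'\Delta}\le\frac{X_t+2\phi(f_{t-1})}{c'\Delta}.
\end{equation}

Stop the process at the first $t$ for which $f_t<\theta$ or $Z_t<-1/2$, and call the latter event a \emph{jump}. By \eqref{eq:holder} and Claim~\ref{cl:small}, the process stops with a jump at time $t$ with probability at most
\[16\theta^{-4}\,\EE\left[f_{t-1}^4\int|u_t|\dd\pi_t^4\right]=o(1/\Delta).\]
So it stops with a jump with probability $o(1)$.

Let $G_t$ be $\phi$ of the stopped martingale at time $t$, except that $G_t=0$ once the process has stopped with a jump. Suppose that the process has not stopped before time $t$. Since $\phi\ge0$, $\phi'<0$ and $\phi''(f)\le f^{-2}$, we have
\[G_t\le G_{t-1}+\phi'(f_{t-1})f_{t-1}Z_t+2Z_t^2.\]
Indeed, this is Taylor's theorem if $Z_t\ge-1/2$, and otherwise the left side is zero and the right side is non-negative. By \eqref{eq:var}, $\EE G_t\le\EE G_{t-1}+O(1/\Delta)(1+\EE G_{t-1})$. Hence $\EE G_d=O(1)$, with a constant independent of $\theta$.

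If $f_d<\theta$, then either the process stopped with a jump or $G_d\ge\log(1/\theta)$. Thus $\PP(f_d<\theta)\le O(1)/\log(1/\theta)+o(1)$, which is at most $\eta$ for a suitable $\theta$.
\end{proof}

\section{Main result}\label{sec:main}

We first reserve sets for the vertices at which Lemma~\ref{lm:step} fails.

\begin{lemma}\label{lm:nested}
Fix $k,\ell,m\ge2$ and $0<\eps\le1/8$. Let $\rho=\eps/((k\ell+2)\log k)$ and $r=\lceil\rho\Delta\rceil$. For large $\Delta$, every coloring has a color and sets $A_1\supseteq\dots\supseteq A_{\ell+1}$ with the following properties in that color.
\begin{enumerate}
\item[(i)] $\int_{A_{c+1}^d}\mu(N(\bx)\cap A_c)^{-r}\dd\bx\le e^{\Delta^2}$ for all $c\in[\ell]$ and $0\le d\le\Delta$.
\item[(ii)] $A_{\ell+1}$ contains a regular $m$-tuple $\bA$ whose sets have measure at least $e^{-\eps\Delta}$ and whose densities are at least $1/k$.
\end{enumerate}
\end{lemma}

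\begin{proof}
We construct nested sets $A^{(0)}=[0,1],A^{(1)},\dots$ in $k\ell+1$ stages. At stage $q$, apply Lemma~\ref{lm:reg}(b) to $A^{(q)}$ with $\delta\to0$ slowly. This gives a color and a regular $m$-tuple with relative measures $e^{-o(\Delta)}$. Let $S$ and $T$ be two of its sets, choose $r$ independent uniform points of $S$, and let $A^{(q+1)}$ be their common neighborhood in $T$.

The relative measure of $A^{(q+1)}$ in $T$ has expectation at least $k^{-r}$, so it is at least $k^{-r}/2$ with probability at least $k^{-r}/2$. A tuple $\bx$ in $T$ lies in $A^{(q+1)}$ with probability $(\mu(N(\bx)\cap S)/\mu(S))^r$. Therefore
\[\EE\sum_{d=0}^{\Delta}\int_{(A^{(q+1)})^d}\mu(N(\bx)\cap S)^{-r}\dd\bx\le(\Delta+1)\mu(S)^{-r}.\]
By Markov's inequality, we can fix the points so that $\mu(A^{(q+1)})\ge k^{-r}\mu(T)/2$ and the sum is at most $4(\Delta+1)k^r\mu(S)^{-r}$. All sets involved have measure at least $k^{-(k\ell+1)r}e^{-o(\Delta)}\ge e^{-\eps\Delta}$, so the sum is at most $e^{\Delta^2}$. Some color is used at $\ell+1$ stages $q_1<\dots<q_{\ell+1}$, and we take $A_c=A^{(q_c)}$.
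\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\eps\le1/8$; we prove the theorem with $20\eps$ in place of $\eps$. If it fails, there is a sequence of graphs $H$ and colorings with $\Delta\to\infty$ such that only $o(n)$ vertices of $H$ lie on cycles of length at most $2\ell-2$, and every color has $t(H,W)<k^{-e(H)-20\eps\Delta n}$. We may assume that $H$ has an edge.

Let $V_1,\dots,V_\ell$ be the classes of a proper coloring of $H$, called \emph{levels}, with $V_1\neq\emptyset$. The \emph{parents} of a vertex $w$ are its neighbors in lower levels, and $d^-(w)$ is their number.

\medskip\noindent\emph{Types.}
We split each level into types, starting with $V_1$ as a single type. Suppose that the levels below $V_c$ contain $m_c$ types. For $w\in V_c$, round its number of parents of each type up to a positive multiple of $\eps\Delta/m_c$. Vertices with the same rounded vector form a type. The total number $m$ of types is bounded in terms of $\eps$ and $\ell$, so we may assume that it is constant.

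Number the types level by level. If type $i$ is in a lower level than type $j$, let $a_{ij}\Delta$ be the corresponding rounded number. If $i<j$ are in the same level, let $a_{ij}=\eps/m$. Let $\omega_j$ be $\eps/m$ plus the proportion of vertices that have type $j$. All weights lie in $[\eps/m,2]$, and $\sum_{i<j}a_{ij}\le d^-(w)/\Delta+2\eps$ for $w$ of type $j$. Thus
\[\sum_{i<j}b_{ij}\le\frac{e(H)}{\Delta n}+4\eps\qquad\text{and}\qquad\sum_j\omega_j=1+\eps.\]

Take the color $W$, the sets $A_c$ and the tuple $\bA$ from Lemma~\ref{lm:nested}. Then $-\Phi(\bA)\le(e(H)/(\Delta n)+7\eps)\log k$. Apply Theorem~\ref{thm:sets} with $A=A_{\ell+1}$. By its part (a) and $e(H)\le\Delta n/2$, for large $\Delta$ we have
\begin{equation}\label{eq:budget}
\sum_{i<j}b_{ij}\log\frac1{p_{ij}}+\sum_j\omega_js(R_j)\le\frac{-\Phi(\bA)+o(1)}{1-2\eps}\le\left(\frac{e(H)}{\Delta n}+12\eps\right)\log k.
\end{equation}

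\medskip\noindent\emph{First round.}
Let $\eta>0$ be a small constant. We process the levels in increasing order and give each vertex $w$ of type $j$ a random value $x_w\in R_j$, using fresh randomness for each vertex. We maintain that the law of $x_w$ has bounded density with respect to $\nu_j$.

If $w$ lies on a cycle of length at most $2\ell-2$, sample $x_w$ from $\nu_j$ and say that $w$ \emph{fails}. Otherwise, no two parents of $w$ have a common ancestor, where a vertex counts as its own ancestor. Indeed, a common ancestor in the highest possible level would give such a cycle through $w$. So the values of the parents are independent. We sample $x_w$ by Lemma~\ref{lm:step} and say that $w$ fails if success does not occur. By Lemma~\ref{lm:step}(ii), the densities stay bounded through the $\ell$ levels.

The set $F$ of failed vertices satisfies $\EE|F|\le(\eta+o(1))n$. Every $w\notin F$ is adjacent to the values of its parents. Given any past in which $w$ does not fail, $x_w$ has density at most
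\[B_w=e^{o(\Delta)}\mu(R_j)^{-1}\prod_{i<j}p_{ij}^{-a_{ij}\Delta}\]
with respect to $\mu$, and we may assume that $B_w\ge1$. By \eqref{eq:budget},
\begin{equation}\label{eq:first}
\sum_w\log B_w\le(e(H)+13\eps\Delta n)\log k,
\end{equation}
and $B_w\le e^{C\Delta}$ for large $\Delta$, where $C$ does not depend on $\eta$.

\medskip\noindent\emph{Second round.}
Discard the values of the failed vertices and process the levels in decreasing order. For $w\in F\cap V_c$, let $\bx^w$ list the values of its neighbors that are outside $F$ or in higher levels. They all lie in $A_{c+1}$. Choose a new $x_w$ uniformly from $N(\bx^w)\cap A_c$, which almost surely has positive measure by Lemma~\ref{lm:nested}(i). Denote this measure by $e^{-\lambda_w}$, and set $\lambda_w=0$ for $w\notin F$.

The final map $x$ is a homomorphism from $H$ to $W$. Integrating out the discarded values shows that $(F,x)$ has density at most $\prod_wB_we^{\lambda_w}$ with respect to the product of the counting measure and $\mu^{V(H)}$. So \eqref{eq:count} gives
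\begin{equation}\label{eq:total}
\log\big(2^nt(H,W)\big)\ge-\sum_w\log B_w-\sum_w\EE\lambda_w.
\end{equation}

It remains to bound the last sum. Let $w\in V_c$, and let $\lambda_w^+$ be the sum of $\lambda_u$ over the neighbors $u$ of $w$ in higher levels. Restrict to the event that $w$ fails and that a prescribed set of its neighbors fails, and weight the outcomes by $e^{-\lambda_w^+}$. This weight cancels the conditional densities of the entries of $\bx^w$ chosen in the second round. Each other entry has conditional density at most $e^{C\Delta}$. So the weighted law of $\bx^w$ has density at most $e^{C\Delta^2}$. Summing over the at most $2^\Delta$ prescribed sets and using Lemma~\ref{lm:nested}(i), we get
\[\EE\big[\mathbf 1_{w\in F}\exp(r\lambda_w-\lambda_w^+)\big]\le e^{(C+2)\Delta^2}.\]
Jensen's inequality, applied conditionally on $w\in F$, yields
\[r\,\EE\lambda_w\le\EE\lambda_w^++(C+2)\Delta^2\,\PP(w\in F)+1.\]
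Let $\Sigma_c$ be the sum of $\EE\lambda_w$ over the levels $V_c,\dots,V_\ell$. Summing over $w\in V_c$ and using $r\ge\rho\Delta$ gives
\[\Sigma_c\le(1+1/\rho)\Sigma_{c+1}+\big((C+2)\Delta\,\EE|F|+n\big)/\rho,\qquad\Sigma_{\ell+1}=0.\]
Hence $\Sigma_1=O(\Delta\,\EE|F|+n)$, with a constant independent of $\eta$. For small $\eta$ we get $\Sigma_1\le\eps\Delta n\log k$. Now \eqref{eq:first} and \eqref{eq:total} imply that $t(H,W)\ge k^{-e(H)-15\eps\Delta n}$ for large $\Delta$, a contradiction.
\end{proof}

Corollary~\ref{cor} follows since $e(H)=\Delta n/2$ and $c_k(H)\le k^{1-e(H)}$.

\section{Cover graphs}\label{sec:cover}

In this section, $\KL$ is the relative entropy and $I$ the mutual information. We write $s\lessdot t$ if $t$ covers $s$ in the poset that defines $T$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Given a coloring, use Lemma~\ref{lm:reg}(b) to find a color $W$ and sets $S_t$, $t\in V(T)$, that are pairwise $\delta$-regular with densities $p_{st}\ge1/k$. Let $z=(z_t)$ be a uniformly random homomorphism from $T$ to $W$ with $z_t\in S_t$.

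For $D\subseteq V(T)$, the density of $z_D$ with respect to the uniform measure on $\prod_{t\in D}S_t$ is bounded in terms of $k$ and $T$. Apply the Counting Lemma~\cite[Section 10.5]{Lov} to $T[D]$, to $T$, and to two copies of $T$ glued along $D$. It shows that this density is close in $L^2$ to $\prod_{st\in E(T[D])}W(z_s,z_t)/p_{st}$. So the relative entropy of $z_D$ is within $o(1)$ of $\sum_{st\in E(T[D])}\log(1/p_{st})$ as $\delta\to0$. Conditional mutual information is an alternating sum of four such relative entropies. Hence we can fix $\delta$ so that
\begin{equation}\label{eq:mi}
I(z_s;z_t\mid z_D)\le(1+\eps)\log k\qquad\text{for all }st\in E(T)\text{ and }D\not\ni s,t.
\end{equation}
Moreover, if $z_{-t}$ denotes $z$ without $z_t$, then $\EE\,\KL(\operatorname{law}(z_t\mid z_{-t})\,\|\,\mu)\le\log C$ for some $C=C(T,k,\eps)$.

Fix a homomorphism from $H$ to $T$, and call the image of a vertex its \emph{class}. The \emph{parents} of $u$ are its neighbors in lower classes, and $\bx^u$ lists their values. Let
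\[D(s)=\{t\ne s:\ a\lessdot t\text{ for some }a\le s\}.\]
Process the classes along a linear extension of the poset. For $u$ in class $s$, use fresh randomness to sample $x_u$ from the conditional law of $z_s$ given $z_{D(s)}$ and $\bx^u$.

By induction, the entries of $\bx^u$ are adjacent to $z_s$. So $x_u$ is adjacent to them and to every $z_t$ with $s\lessdot t$. Thus $x$ is a homomorphism. By induction again, $x_u$ depends on $z$ only through the coordinates in $D(s)\cup\{s\}$, and $\bx^u$ only through the coordinates in $\bigcup_{a<s}D(a)\subseteq D(s)\cup\{s\}$. Since $T$ is a Hasse diagram,
\begin{equation}\label{eq:hasse}
a<s\lessdot t\quad\text{implies}\quad t\notin D(a).
\end{equation}

By \eqref{eq:count}, convexity and the chain rule, $-\log t(H,W)\le\sum_w\chi_w$, where for $w$ in class $t$
\[\chi_w=\EE\,\KL\big(\operatorname{law}(z_t\mid z_{D(t)},\bx^w)\,\big\|\,\mu\big).\]
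Let $\mathcal G$ consist of $z_{-t}$ and the values of all vertices in classes $a$ with $a<s\lessdot t$ for some $s$. By \eqref{eq:hasse}, these values are independent of $z_t$ given $z_{-t}$. They include the values of all grandparents of $w$ and of no parent of $w$. So the entries of $\bx^w$ are independent given $\mathcal G$ and $z_t$. Extra conditioning can only increase $\chi_w$, and therefore
\[\chi_w\le\log C+I(z_t;\bx^w\mid\mathcal G)\le\log C+\sum_{u\text{ parent of }w}I(z_t;x_u\mid\mathcal G).\]

Let $u$ be a parent of $w$ in class $s$, and put $D'=D(s)\setminus\{t\}$. Given $\mathcal G$ and $z_t$, the law of $x_u$ is $\operatorname{law}(z_s\mid z_{D'},z_t,\bx^u)$. Comparing it with the $\mathcal G$-measurable law $\operatorname{law}(z_s\mid z_{D'},\bx^u)$ gives
\[I(z_t;x_u\mid\mathcal G)\le I(z_s;z_t\mid z_{D'},\bx^u)\le I(z_s,\bx^u;z_t\mid z_{D'})=I(z_s;z_t\mid z_{D'}).\]
The equality holds because, by \eqref{eq:hasse}, $\bx^u$ is independent of $z_t$ given $z_{D'}$ and $z_s$. Using \eqref{eq:mi} and summing over $w$, we obtain $-\log t(H,W)\le v(H)\log C+(1+\eps)e(H)\log k$.
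\end{proof}

\section{Conclusion}

The bound on the chromatic number in Theorem~\ref{thm:main} keeps the number of types and levels constant, and we do not know how to avoid it. A positive answer to the following problem would cover random regular graphs.

\begin{problem}
Is there a function $g$ such that, for fixed $k$, every $\Delta$-regular graph $H$ of girth at least $g(\Delta)$ satisfies $c_k(H)=k^{-(1+o(1))e(H)}$ as $\Delta\to\infty$?
\end{problem}

Every cover graph is triangle-free, but the converse fails, and our proof of Theorem~\ref{thm:cover} needs \eqref{eq:hasse}.

\begin{problem}
Does Theorem~\ref{thm:cover} hold for every triangle-free graph $T$?
\end{problem}

Finally, it would be very interesting to remove the error term. Our methods do not decide whether regular graphs of large girth and large degree are exactly common, even when they are bipartite.

\end{document}
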